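\documentclass[twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Causality, Color Coherence and the $P_T$ Dependence of the Nuclear Suppression Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rise of the hadronic nuclear suppression factor $R_{AA}$ with transverse momentum $P_T$ has been attributed to a shower which evolves in the medium down to a scale $Q_0=\sqrt{E/L}$, with every parton interacting independently. Later work on color coherence suggests instead that partons closer than a critical angle lose energy as one charge. We decide between these pictures for the mean radiative loss of an individual parton. To first order in the induced soft radiation, to all orders in opacity and at finite $N_c$, we reduce the interference between any two shower partons to a single-emitter problem and show that it carries zero net energy at every nonzero opening angle. At finite parton energy the remainder obeys a sharp bound proportional to the formation time of the pair. Each parton formed early thus loses energy with its own Casimir factor, whether or not the medium resolves it. This selects $Q_0$ over the coherence scale and gives the leading power correction to hadron $R_{AA}$ with the collinear logarithms of the shower resummed. The result has no plateau and is compatible with coherent energy loss of clustered jets.
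\end{abstract}

\maketitle

\section{Introduction}

The modification of a hard hadron spectrum in heavy-ion collisions is measured by the ratio
\begin{equation}
R_{AA}(P_T)=\frac{dN^h_{AA}/dP_T}{T_{AA}\,d\sigma^h_{pp}/dP_T},
\end{equation}
where $T_{AA}$ is the nuclear overlap function. At the LHC this ratio rises with $P_T$. Early data hinted at a plateau, but the rise was later seen to continue to several hundred GeV \cite{CMS}.

Using the shower code YaJEM, Renk \cite{Renk} traced the rise to two scales: the initial virtuality $Q_i$, and the virtuality $Q_0=\sqrt{E/L}$ at which a shower of energy $E$ leaves a medium of length $L$ (see also \cite{Majumder}). He also argued that a plateau would need fine-tuning. The lower scale came from an uncertainty estimate, and all partons above it were assumed to interact independently. A simpler description, the quenching of a single parton without a shower \cite{BDMS}, leads to a scaling law which fits the data well \cite{Arleo}.

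Independence is however not evident. Calculations for a two-parton antenna \cite{MST-dilute,MST-dense,CI} show that a medium with transport coefficient $\hat q$ does not resolve a pair with opening angle below $\theta_c=2/\sqrt{\hat qL^3}$. Such a pair is taken to lose energy as its parent \cite{CMST,MT}. This idea underlies the current theory of jet suppression \cite{CIMS,CM}, and a finite resolution has also been used in fits of hadron $R_{AA}$ \cite{HPR,Hybrid}. The antenna spectrum has been integrated over gluon transverse momentum in the harmonic approximation \cite{Thesis} and was recently evaluated numerically for realistic interactions \cite{Andres}. At first order in opacity, interference was found to reduce the energy radiated by a narrow pair in fixed windows of gluon energy \cite{Armesto}. It was also found to die out for very hard gluons, which suggested a small effect on leading particles \cite{MST-dilute}.

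The aim of this work is to determine how much energy a given shower parton loses when all interference terms are kept. We find that they cancel exactly in the integral over gluon energy. To our knowledge neither this sum rule, Eq.~(\ref{E-Sum}), nor its finite-energy form, Eq.~(\ref{E-Bound}), has been given before. We then use them to obtain the $P_T$ dependence of $R_{AA}$.

\section{Qualitative estimates}

\subsection{An unresolved pair}

Let an isolated parton with Casimir factor $C$ lose the mean energy $C\epsilon$. Consider a branching $a\to bc$ with $\theta\ll\theta_c$ and formation time $t_f\ll L$, in which $b$ takes the energy fraction $z$. Such branchings exist when both daughters are harder than $\omega_c=\hat qL^2/2$. There are three plausible values for the loss of $b$,
\begin{equation}
\label{E-Three}
zC_a\epsilon,\qquad {\bf T}_b\cdot({\bf T}_b+{\bf T}_c)\,\epsilon,\qquad C_b\epsilon,
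\end{equation}
where the ${\bf T}$ are color charges.

The first shares the loss of the parent in proportion to energy, as in \cite{HPR}. The second is what the antenna calculation gives if $\theta\to0$ is taken at fixed gluon energy. For $q\to qg$ it would make the quark \emph{gain} $\epsilon/2N_c$. Since the emission probability in this region is of order $\alpha_s\ln^2(E/\omega_c)$, it would cause double logarithmic corrections to $1-R_{AA}$. The third ignores coherence altogether. We will show that the third is correct.

\subsection{The role of causality}
\label{S-Causal}

Two massless partons which leave one vertex at relative angle $\theta$ are separated by
\begin{equation}
[x_b(t_2)-x_c(t_1)]^2=-\theta^2t_1t_2<0 .
\end{equation}
A gluon field sent out by $c$ therefore cannot reach $b$, however it rescatters, and should do no work on it.

This argument needs a sharp wave front, and hence gluons of all energies. If the energies are limited to $\omega\lesssim\Lambda$, the front is smeared over $1/\Lambda$, and contact is possible for $t_1\lesssim2/(\Lambda\theta^2)$. One thus expects the familiar interference of soft gluons to be compensated at $\omega\sim1/(\theta^2L)$, provided that such energies are available. The argument is only heuristic, since the trajectories touch at the vertex, where the fields are singular. The derivation in Sec.~\ref{S-Calc} does not rely on it.

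\subsection{Neglected effects}

We use the framework of the antenna calculations \cite{MST-dense,CI,Andres}. The hard partons are massless and eikonal, one soft gluon is added, and the medium is a Gaussian background field which is local in light-cone time and transversely homogeneous and isotropic. Elastic loss and nuclear parton distributions are left out. So are radiative corrections to the induced emission, such as the running of its coupling and the renormalization of $\hat q$. The number of hard partons, their color state, the opacity and the time dependence of the medium are arbitrary.

\section{Detailed calculation}
\label{S-Calc}

\subsection{Embedding a shower into the medium}

Let $t$ be light-cone time along the tagged parton $i$, and let energies denote plus momenta. Parton $i$ stays at transverse position ${\bf x}=0$. Another parton $j$ moves along ${\bf x}={\bf v}t$, with $|{\bf v}|=\theta$.

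The medium enters through the rate $V(t,s)$ at which it scatters an adjoint dipole of squared size $s$. We write
\begin{equation}
V(t,s)=\tfrac14\,\hat q(t,s)\,s,\qquad V=0\ \text{ for }t>L .
\end{equation}
We assume that $V\ge0$ is non-decreasing in $s$, and that $\hat q$ is non-increasing in $s$ and at most logarithmic as $s\to0$. At large $s$, $V$ approaches a bounded rate $\Gamma(t)$ at least as fast as a power. The Yukawa interaction $V=\Gamma[1-\mu\sqrt s\,K_1(\mu\sqrt s)]$ has these properties. The harmonic approximation, with $\hat q$ independent of $s$, is reached by capping $V$ and removing the cap at the end.

The medium-averaged propagator ${\cal K}(t,{\bf x};t_1,{\bf z})$ of the dipole formed by the gluon and the tagged line obeys \cite{BDMPS,Zakharov}
\begin{equation}
\label{E-K}
\partial_t{\cal K}=\Big[\frac{i}{2\omega}\nabla_{\bf x}^2-V(t,{\bf x}^2)\Big]{\cal K},
\end{equation}
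with ${\cal K}=\delta^2({\bf x}-{\bf z})$ at $t=t_1$. Its vacuum form is ${\cal K}_0=(\omega/2\pi i\tau)\exp[i\omega({\bf x}-{\bf z})^2/2\tau]$, where $\tau=t-t_1$. The color correlation of $i$ and $j$ survives with probability
\begin{equation}
S(t)=\exp\Big[-\int_0^tdt'\,V_\theta(t')\Big],
\end{equation}
where $V_\theta(t)=V(t,\theta^2t^2)$. Likewise we set $\hat q_\theta(t)=\hat q(t,\theta^2t^2)$.

The gluon spectrum alone does not say which parton supplies the radiated energy, so we compute the change of $p_i$ directly. In $A^+=0$ gauge, free propagation and the background both conserve $p_i$. The instantaneous exchange acts only at equal transverse positions and is independent of the medium. The remaining coupling is $H=\sum_jT^a_j(t){\cal A}^a_j(t)$, where ${\cal A}_j$ is $g$ times the quantum field contracted with the velocity of $j$. To second order,
\begin{equation}
\label{E-Comm}
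\delta\langle p_i\rangle=-\int_0^\infty\!\!dt_2\int_0^{t_2}\!\!dt_1\,\big\langle[[p_i,H(t_2)],H(t_1)]\big\rangle .
\end{equation}
The inner commutator places the \emph{later} vertex on line $i$ and supplies a factor $\omega$. The earlier vertex lies on any line $j$.

For $j\ne i$ the charges commute, and the outer commutator is the retarded gluon propagator $G$ in the background. With $U$ the adjoint Wilson lines, the color structure is
\begin{equation}
T_i^aT_j^b\,\big[U_i^\dagger(t_2,0)\,G(t_2,t_1)\,U_j(t_1,0)\big]^{ab}.
\end{equation}
The intervals $(t_1,t_2)$ and $(0,t_1)$ are averaged independently. By color invariance each gives a unit matrix, multiplied by ${\cal K}$ and $S(t_1)$ respectively. No other hard parton appears, and no large-$N_c$ limit is needed. For $j=i$, both orderings of the charges give $C_i$ after the average.

The two vertices contribute ${\bf k}\cdot({\bf k}'-\omega{\bf v})/\omega^2$, where ${\bf k}'$ and ${\bf k}$ are the gluon momenta at $t_1$ and $t_2$. The minus coordinate of line $j$ gives the phase $e^{i\omega\theta^2t_1/2}$, and the measure is $g^2d\omega/(4\pi\omega)$. The medium-induced loss is therefore
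\begin{equation}
\label{E-Loss}
\Delta E_i=C_i\,{\cal E}(0)+\sum_{j\ne i}\langle{\bf T}_i\cdot{\bf T}_j\rangle\,{\cal E}(\theta_{ij}),
\end{equation}
with
\begin{equation}
\label{E-Edef}
{\cal E}(\theta)=2\alpha_s\int_0^\infty d\omega\,w(\omega)\,{\rm Re}\,F_\theta(\omega+i0)
\end{equation}
and
\begin{equation}
\label{E-Fdef}
\begin{split}
F_\theta(\omega)=&\frac{1}{\omega^2}\int_0^\infty dt_2\int_0^{t_2}dt_1\,e^{i\omega\theta^2t_1/2}\\
&\times\nabla_{\bf x}\cdot(\nabla_{\bf z}+i\omega{\bf v})\,[S(t_1){\cal K}-{\cal K}_0],
\end{split}
\end{equation}
evaluated at ${\bf x}=0$, ${\bf z}={\bf v}t_1$. Here $2\alpha_sC_i\,{\rm Re}F_0$ is the BDMPS-Z spectrum $\omega\,dI/d\omega$ \cite{BDMPS,Zakharov}. The $(i,j)$ and $(j,i)$ terms are the two halves of the known interference term, Eq.~(2.3) of \cite{Andres}, integrated over transverse momentum.

In the strict eikonal limit $w=1$. We have inserted this weight to describe the suppression of gluons which are not soft. We allow any positive mixture of exponentials,
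\begin{equation}
\label{E-w}
w(\omega)=\int_0^\infty dm(u)\,e^{-u\omega},\qquad w(0)=1,
\end{equation}
and define
\begin{equation}
\frac1\Lambda=\int dm(u)\,u,\qquad t_f=\frac{2}{\Lambda\theta^2}.
\end{equation}
The loss of an isolated parton per unit Casimir factor is $\epsilon={\cal E}(0)$.

\subsection{The interference term}

We now reduce Eq.~(\ref{E-Fdef}), working at ${\rm Im}\,\omega>0$. Define the field generated by parton $j$,
\begin{equation}
\boldsymbol\psi(t,{\bf x})=\frac{i\pi}{\omega}\int_0^tdt_1\,S(t_1)\,e^{i\omega\theta^2t_1/2}(\nabla_{\bf z}+i\omega{\bf v}){\cal K},
\end{equation}
again at ${\bf z}={\bf v}t_1$, and let $\boldsymbol\psi_0$ be its vacuum value. With ${\bf d}={\bf x}-{\bf v}t$ one has $(\nabla_{\bf z}+i\omega{\bf v}){\cal K}_0=-i\omega{\bf d}\,{\cal K}_0/\tau$ and
\begin{equation}
\theta^2t_1+\frac{({\bf x}-{\bf v}t_1)^2}{\tau}=\frac{{\bf x}^2}{t}+{\bf d}^2\Big(\frac1\tau-\frac1t\Big).
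\end{equation}
The integral is then elementary in the variable $1/\tau$:
\begin{equation}
\boldsymbol\psi_0=\frac{{\bf x}-{\bf v}t}{({\bf x}-{\bf v}t)^2}\,e^{i\omega{\bf x}^2/2t}.
\end{equation}
For $\theta>0$ this field has zero divergence at ${\bf x}=0$, while for $\theta=0$ we have $S=1$. In both cases we may subtract $S\boldsymbol\psi_0$ in place of $\boldsymbol\psi_0$, so that
\begin{equation}
\label{E-Div}
F_\theta=\frac{1}{i\pi\omega}\int_0^\infty dt\;\nabla\cdot(\boldsymbol\psi-S\boldsymbol\psi_0)\big|_{{\bf x}=0}.
\end{equation}
The point sources on line $j$ cancel in $\boldsymbol\psi-S\boldsymbol\psi_0$. Since $\dot S=-V_\theta S$, this difference obeys Eq.~(\ref{E-K}) with the source $-(V-V_\theta)S\boldsymbol\psi_0$.

Only the rotationally symmetric radial component has a divergence at the origin. Let $\eta(t,s)$ be the azimuthal average of ${\bf x}\cdot(\boldsymbol\psi-S\boldsymbol\psi_0)$ at ${\bf x}^2=s$. The divergence in Eq.~(\ref{E-Div}) is then $2\partial_s\eta(t,0)$, and the vector Laplacian acts on $\eta$ as $4s\partial_s^2$. The azimuthal average of ${\bf x}\cdot{\bf d}/{\bf d}^2$ is $\Theta(s-\theta^2t^2)$. This is Gauss' law in two dimensions, the identity behind angular ordering in vacuum. Hence
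\begin{equation}
\partial_t\eta=\frac{2i}{\omega}s\,\partial_s^2\eta-V\eta-\Sigma,
\end{equation}
\begin{equation}
\Sigma=S\,(V-V_\theta)\,\Theta(s-\theta^2t^2)\,e^{i\omega s/2t}.
\end{equation}

Let $\phi_\omega(t,s)$ solve the adjoint problem
\begin{equation}
\label{E-phi}
-\partial_t\phi_\omega=\frac{2i}{\omega}s\,\partial_s^2\phi_\omega-V\phi_\omega,
\end{equation}
with $\phi_\omega=1$ for $t\ge L$ and at $s=0$. Integration by parts with $\eta(t,0)=0$ gives
\begin{equation}
\frac{d}{dt}\int_0^\infty\frac{ds}{s}\,\phi_\omega\eta=-\frac{2i}{\omega}\partial_s\eta(t,0)-\int_0^\infty\frac{ds}{s}\,\phi_\omega\Sigma .
\end{equation}
The integral on the left vanishes at $t=0$. It also vanishes as $t\to\infty$, because free evolution beyond $L$ leads to $\eta\propto s\,t^{-2}e^{i\omega s/2t}$. Integrating over $t$ and using Eq.~(\ref{E-Div}), we obtain
\begin{equation}
\label{E-Closed}
\begin{split}
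F_\theta(\omega)=\frac1\pi\int_0^L&dt\,S(t)\int_{\theta^2t^2}^\infty\frac{ds}{s}\,e^{i\omega s/2t}\\
&\times[V(t,s)-V_\theta(t)]\,\phi_\omega(t,s).
\end{split}
\end{equation}
This holds to all orders in opacity. The function $\phi_\omega$ does not depend on $\theta$, so one single-emitter solution gives the interference at every angle. Only dipoles larger than the separation of the two partons enter the integral.

\subsection{The energy carried by interference}

To evaluate Eq.~(\ref{E-Edef}) we rotate the $\omega$ contour, which requires control of $F_\theta$ at $y={\rm Im}\,\omega>0$. There ${\rm Re}(i/\omega)>0$, so Eq.~(\ref{E-phi}) is parabolic. Its solution is analytic in $\omega$, and its evolution does not increase the norm $\|\xi\|^2=\int|\xi|^2ds/s$. Write
\begin{equation}
\phi_\omega=a+(1-a)b+\xi,
\end{equation}
with $a=\exp(-\int_t^L\Gamma\,dt')$, $b=e^{-s/\sigma}$ and $\sigma=L^2+L/y$. Then $\xi$ vanishes at $t=L$ and at $s=0$, and is driven by a source of norm at most
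\begin{equation}
\|(\Gamma-V)(1-b)\|+\|Vb\|+\frac{1}{|\omega|\sigma}.
\end{equation}
It follows that $\|\xi\|^2$ is bounded at large $y$ and is $O(\ln1/y)$ at small $y$. Both $\int|\Sigma|\,ds/s$ and $\|\Sigma\|^2/\Gamma$ are bounded by $\int Ve^{-ys/2L}ds/s$. By the Cauchy-Schwarz inequality, $F_\theta$ is thus $O(\ln1/y)$ as $y\to0$ and tends to zero as $y\to\infty$, uniformly in ${\rm Re}\,\omega$.

On the imaginary axis, Eq.~(\ref{E-phi}) is a real diffusion equation with absorption, and the maximum principle gives $0\le\phi_{iy}\le1$. In particular $F_\theta(iy)$ is real and non-negative. Closing a rectangular contour in the first quadrant, we find for $u>0$
\begin{equation}
\label{E-Rot}
\int_0^\infty\!d\omega\,e^{-u\omega}\,{\rm Re}F_\theta(\omega)=\int_0^\infty\!dy\,\sin(uy)\,F_\theta(iy).
\end{equation}

For $s\ge s_0=\theta^2t^2$, the monotonicity of $V$ and $\hat q$ implies $0\le V-V_\theta\le\hat q_\theta(s-s_0)/4$. Inserting this in Eq.~(\ref{E-Closed}) and integrating over $y$ first,
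\begin{equation}
\begin{split}
\int_0^\infty\!dy\,y\,F_\theta(iy)&\le\frac1\pi\int_0^L\!dt\,S\,\hat q_\theta\,t^2\!\int_{s_0}^\infty\!ds\,\frac{s-s_0}{s^3}\\
&=\frac{1}{2\pi\theta^2}\int_0^Ldt\,S\,\hat q_\theta .
\end{split}
\end{equation}
We now use $|\sin uy|\le uy$ in Eq.~(\ref{E-Rot}) and average over $u$ with Eq.~(\ref{E-w}). This gives our main result,
\begin{equation}
\label{E-Bound}
|{\cal E}(\theta)|\le\frac{\alpha_s}{2\pi}\,t_f\int_0^Ldt\,S(t)\,\hat q_\theta(t).
\end{equation}
Removing the cutoff, $\Lambda\to\infty$, yields the sum rule
\begin{equation}
\label{E-Sum}
\int_0^\infty d\omega\;{\rm Re}\,F_\theta(\omega)=0\qquad\text{for every }\theta>0,
\end{equation}
where the integral is understood as this limit.

The direct term does not vanish. For $\Lambda\gg\omega_c$ it has the known leading logarithmic value \cite{GLV,Arnold}
\begin{equation}
\label{E-eps}
\epsilon\simeq\frac{\alpha_s}{2}\int_0^Ldt\;t\,\hat q(t,s\sim t/\Lambda).
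\end{equation}
Each interference term is therefore smaller by a factor of order $t_f/L$. For constant $\hat q$, the ratio of Eq.~(\ref{E-Bound}) to Eq.~(\ref{E-eps}) is at most $2t_f/(\pi L)$. Since $|\langle{\bf T}_i\cdot{\bf T}_j\rangle|\le C_A$, Eq.~(\ref{E-Loss}) becomes
\begin{equation}
\label{E-Add}
\Delta E_i=\epsilon\,\Big[C_i+\sum_{j\ne i}O(t_{f,ij}/L)\Big]
\end{equation}
for any number of partons in any color state. This is the third option in Eq.~(\ref{E-Three}). Color decoherence is not needed for it, as the bound is small even for $S=1$.

\subsection{Two checks}

For constant $\hat q$, Eq.~(\ref{E-phi}) is solved by $\phi_{iy}=e^{-\beta s}$, with $\beta=\frac12y\Omega\tanh\Omega(L-t)$ and $\Omega^2=\hat q/2y$. Then
\begin{equation}
\label{E-HO}
F_\theta(iy)=\frac{\hat q}{4\pi}\int_0^Ldt\,S\,\frac{E_2(B\theta^2t^2)}{B},\quad B=\frac{y}{2t}+\beta,
\end{equation}
where $E_2(x)=\int_1^\infty d\nu\,e^{-x\nu}/\nu^2$. At $\theta=0$ we use
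\begin{equation}
\frac{\hat q}{4B}=-\partial_t\ln[\cosh\Omega(L-t)+\Omega t\sinh\Omega(L-t)]
\end{equation}
and get $F_0(iy)=\pi^{-1}\ln\cosh\Omega L$. Continued to real $\omega$, this is the standard spectrum \cite{BDMS} with the correct normalization.

The sum rule can also be checked without our reduction. The spectrum of a singlet antenna at first order in opacity is given in momentum space by Eq.~(3.24) of \cite{MST-dilute}. Take the bracket in that equation for a scattering at time $t$ with momentum transfer ${\bf q}$, average over the direction of ${\bf q}$, and set $\rho=q\theta t/2$.

Its last two terms integrate over ${\bf k}$ to
\begin{equation}
2\pi\int_0^{\min(q^2,\,\omega^2\theta^2)}\frac{d\ell^2}{\ell^2}\Big(1-\cos\frac{\ell^2t}{2\omega}\Big).
\end{equation}
Two independent quarks give the same expression with upper limit $q^2$. The difference integrates over $\omega$ to $(2\pi q/\theta)(I_1-2)$, where
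\begin{equation}
I_1(\rho)=\frac2\rho\int_1^\infty d\nu\,\frac{\sin\rho\nu}{\nu^3}.
\end{equation}
In the first term we Fourier transform the two Lipatov vertices. The $\omega$ integral then leaves an integral along a line perpendicular to ${\bf v}$, with the value $(2\pi q/\theta)(2-I_2)$, where
\begin{equation}
I_2(\rho)=2\int_1^\infty d\nu\,\frac{\sqrt{\nu^2-1}}{\nu^2}\,J_1(\rho\nu).
\end{equation}
For $0<\kappa<1$, both functions have the Mellin transform
\begin{equation}
\int_0^\infty d\rho\,\rho^{\kappa-1}I_{1,2}(\rho)=\frac{2\,\Gamma(\kappa)\cos(\pi\kappa/2)}{1-\kappa^2},
\end{equation}
with $\Gamma(\kappa)$ the Euler function. Hence $I_1=I_2$ and the two contributions cancel for every $q$, $t$ and $\theta>0$. The antenna radiates as much energy as two independent quarks, as Eq.~(\ref{E-Sum}) requires.

\subsection{The lower evolution scale}

It remains to identify $\Lambda$ for a hadron spectrum. Folding an emission with a parton spectrum $dN/dp\propto p^{-n}$ gives the weight \cite{BDMS}
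\begin{equation}
\frac{p}{n\omega}\Big[1-\Big(1+\frac\omega p\Big)^{-n}\Big]=\int_0^1d\nu\,\Big(1+\frac{\nu\omega}{p}\Big)^{-n-1},
\end{equation}
which is of the form (\ref{E-w}). The eikonal treatment of a partner with energy $p_j$ further requires $\omega\ll p_j$. We represent this by a second factor of the form (\ref{E-w}) with scale $p_j$, whose shape does not affect the bound. Then
\begin{equation}
t_f=\frac{2}{\theta^2}\Big(\frac{n+1}{2p}+\frac1{p_j}\Big).
\end{equation}
For a branching with $E=p+p_j$ and $Q^2=p\,p_j\theta^2$, this lies between $2E/Q^2$ and $(n+1)E/Q^2$. Thus $t_f$ is the formation time, and Eq.~(\ref{E-Add}) gives independent loss whenever
\begin{equation}
Q^2\gg Q_0^2=E/L .
\end{equation}

Independence does not extend to parametrically lower virtualities. Take constant $\hat q$ and $w=e^{-\omega/\Lambda}$, and let $\theta/\theta_c\to0$ at fixed $t_f/L$. In Eq.~(\ref{E-HO}) we then have $S\to1$ and $B\to y/2t$, and Eq.~(\ref{E-Rot}) gives
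\begin{equation}
{\cal E}(\theta)=\frac{\alpha_s\hat q}{2}\int_0^Ldt\;t\,X(t/t_f),
\end{equation}
\begin{equation}
X(x)=\frac2\pi\Big[\arctan\frac1x-\frac x2\ln\Big(1+\frac1{x^2}\Big)\Big].
\end{equation}
Since $X(0)=1$, interference is complete for $t_f\gg L$. At large $x$ we have $X\to1/(\pi x)$, which saturates Eq.~(\ref{E-Bound}), so its constant cannot be improved.

The shape of the crossover depends on $w$, because the eikonal approximation fails at $t_f\sim L$. We therefore do not fix the factor $f$ in $Q_0^2=fE/L$ which was varied in \cite{Renk}. In the formula below it affects only terms of relative order $\alpha_s$.

\subsection{The high $P_T$ region}

We now take $P_T/n\gg\omega_c$ and treat the shower in the leading logarithmic approximation, with strongly ordered formation times. Hard branchings with $t_f\ll L$ occur as in vacuum and act as eikonal sources for softer radiation \cite{CPT,CIMS}. Those with $t_f\gg L$ take place outside the medium and belong to the vacuum fragmentation function $D_b(z,Q_0)$. Hard branchings with $t_f\sim L$ carry no collinear logarithm. Soft ones with $t_f\sim L$ are among the neglected radiative corrections to the induced emission.

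By Eq.~(\ref{E-Add}), each parton present at $Q_0$ is shifted by $C_b\epsilon$ irrespective of its partners. In particular, the double logarithms implied by the second option in Eq.~(\ref{E-Three}) are absent. The partners can then be summed inclusively, which gives ordinary DGLAP evolution.

Let the primary spectra be $\sigma_ap^{-n}$, and define moments by $D(N)=\int_0^1dz\,z^{N-1}D(z)$. The parton spectra at $Q_0$ are $A_bp^{-n}$, with
\begin{equation}
A_b=\sum_a\sigma_a\,{\cal U}_{ab}(n;Q_i,Q_0)
\end{equation}
and ${\cal U}$ the vacuum evolution matrix. The shift changes them by $-nC_b\epsilon A_bp^{-n-1}$. Fragmentation turns a spectrum $p^{-N}$ into $D_b(N,Q_0)P_T^{-N}$. At leading power, therefore,
\begin{equation}
\label{E-Law}
1-R_{AA}=\frac{n\langle\epsilon\rangle}{P_T}\,\frac{\sum_bA_b\,C_b\,D_b(n+1,Q_0)}{\sum_bA_b\,D_b(n,Q_0)},
\end{equation}
where $Q_0^2\sim P_T/L$ and $\langle\epsilon\rangle$ is averaged over production points and directions. The first factor has the single-parton form \cite{BDMS,Arleo}. The second contains the shower, with its interference taken into account.

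Because $D_b(n+1)\le D_b(n)$, the second factor is at most $C_A$. By Eq.~(\ref{E-eps}), $\epsilon$ grows at most logarithmically. At this order $1-R_{AA}$ thus falls at least as fast as $\ln P_T/P_T$, and no choice of density profile or opacity produces an asymptotic plateau.

The two evolution scales play unequal roles. For a single parton species $A_b$ cancels, so $Q_i$ matters only through the mixture of quarks and gluons. For quarks without mixing, the one-loop anomalous dimension
\begin{equation}
\gamma_{qq}(N)=C_F\Big[\frac32+\frac{1}{N(N+1)}-2\sum_{k=1}^N\frac1k\Big]
\end{equation}
and $D(N)\propto\alpha_s^{-2\gamma_{qq}(N)/\beta_0}$, with $\beta_0=11-2n_f/3$, give
\begin{equation}
1-R_{AA}\propto\frac{\langle\epsilon\rangle}{P_T}\,\alpha_s(Q_0^2)^{\delta},\quad\delta=\frac{4C_F}{\beta_0}\frac{n+1}{n(n+2)}.
\end{equation}
For $n=n_f=5$ one has $\delta\simeq0.12$. The finite length produces the power of $P_T$, while scale evolution only modulates it.

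Proportional sharing below $\theta_c$ would give Eq.~(\ref{E-Law}) with $Q_0$ replaced by $Q_c\sim P_T\theta_c$. Since $Q_c^2/Q_0^2\sim P_T/\omega_c$, that prescription misses a series of leading logarithms. The difference persists asymptotically, where $\alpha_s(Q_0^2)/\alpha_s(Q_c^2)\to2$. For quarks without mixing, the correct $1-R_{AA}$ is then larger by the modest factor $2^\delta\simeq1.09$. The effect on other histories is greater. A gluon which converts to quarks between $Q_c$ and $Q_0$ yields a hadron quenched with $C_F$ rather than $C_A$. A gluon carrying a fraction $z$ of an unresolved gluon jet loses $1/z$ times its proportional share.

\section{Considering jet $R_{AA}$}

Since color coherence is central to the theory of jet suppression, one may ask how it can be absent from Eq.~(\ref{E-Add}). The answer lies in where the energy goes.

\subsection{The compensating radiation}

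Summing the integrand of Eq.~(\ref{E-Loss}) over a cluster of partons with total Casimir factor $C_{tot}$ gives its induced spectrum,
\begin{equation}
\label{E-Cluster}
\begin{split}
\omega\frac{dI}{d\omega}=2\alpha_s{\rm Re}\Big[&C_{tot}F_0\\
&-\sum_{i\ne j}\langle{\bf T}_i\cdot{\bf T}_j\rangle(F_0-F_{\theta_{ij}})\Big].
\end{split}
\end{equation}
The first term is coherent radiation by the total charge. The second vanishes at fixed $\omega$ when the angles go to zero, in agreement with \cite{CI}. By the sum rule, it nevertheless carries the energy $(\sum_iC_i-C_{tot})\,\epsilon$.

For constant $\hat q$, $\theta\ll\theta_c$ and $\omega\gg\omega_c$, continuing Eq.~(\ref{E-HO}) to real $\omega$ gives
\begin{equation}
{\rm Re}(F_0-F_\theta)=\frac{\hat q\,\theta^2}{4\pi}\int_0^Ldt\,t^2\Big[\frac{\sin\chi}{\chi}-{\rm Ci}(\chi)\Big],
\end{equation}
with $\chi=\omega\theta^2t/2$ and ${\rm Ci}$ the cosine integral. The height of this spectrum is proportional to $\theta^2$, which is color transparency, but its width is proportional to $1/\theta^2$. The bracket integrates over $\chi$ to $\pi/2$, so that
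\begin{equation}
2\alpha_s\int_0^\infty d\omega\,{\rm Re}(F_0-F_\theta)=\frac{\alpha_s\hat qL^2}{4}=\epsilon .
\end{equation}
The limit $\theta\to0$ and the energy integral do not commute. This also explains why a narrow antenna appears to lose less when the gluon energy is restricted to a fixed window \cite{Armesto}.

\subsection{Consequences}

The compensating gluons have $\omega\sim1/(\theta^2L)$. Their transverse momenta are limited by the inverse size of the pair, $1/(\theta L)$ \cite{MST-dilute}, so their angles are of order $\theta$. By this estimate, a jet of radius $R\gg\theta$ recovers them, and its loss is governed by the first term of Eq.~(\ref{E-Cluster}). There is thus no conflict with calculations of out-of-cone loss \cite{MT,CM}, or with the finding of \cite{Renk} that jet $R_{AA}$ hardly depends on $Q_0$.

What cannot be inferred from coherent out-of-cone loss is that the partons inside an unresolved jet keep their vacuum energy fractions. They transfer $(\sum_iC_i-C_{tot})\,\epsilon$ to additional collinear gluons. A single hadron is sensitive to this transfer, while the total jet energy is not.

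\section{Conclusions}

Interference between massless shower partons changes the spectrum of induced gluons but not the mean energy which each parton loses, once the partons are formed early enough. The reduction (\ref{E-Closed}), the bound (\ref{E-Bound}) and the sum rule (\ref{E-Sum}) are exact within the standard soft-gluon framework, for any opacity, density profile and color state.

Combined with a leading logarithmic shower, they give the high $P_T$ law (\ref{E-Law}). The independent interaction of partons above $Q_0=\sqrt{E/L}$, which was an assumption in \cite{Renk} and appeared to be superseded by color coherence, is the correct prescription for the leading power correction to hadron $R_{AA}$. The coherence angle drops out, the upper evolution scale enters only through the parton composition, and no plateau remains.

We have made no comparison with data, and the proof covers one induced gluon. Radiative corrections to that emission may add logarithms to Eq.~(\ref{E-Law}). The argument of Sec.~\ref{S-Causal} suggests that interference cancels for them too, and also for elastic loss, but this remains to be shown.

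\end{document}
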